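# Sharp rates in the averaging principle for McKean–Vlasov SDEs with singular drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Hao and Röckner proved an averaging principle, with rates, for distribution dependent SDEs whose drift oscillates rapidly in time and is only locally $L^p$ in space. In their setting we determine the exact order of the worst-case strong and total variation errors, for every averaging modulus and every admissible $p$, including the dependence on time. If time averages of the drift over windows of length $r$ converge like $1/r$, both errors at a fixed time have order $\varepsilon^{1/2}$. The previously known exponent was $(p-d)/(3p-d)<1/3$. The strong bound holds for all moments.

## 1. Introduction

### 1.1 Setting

Consider in $\mathbb R^d$ the equations
$$dX^\varepsilon_t=b(t/\varepsilon,X^\varepsilon_t,\mu^\varepsilon_t)\,dt+\sigma(X^\varepsilon_t)\,dW_t,\qquad dX_t=\bar b(X_t,\mu_t)\,dt+\sigma(X_t)\,dW_t,$$
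with measurable coefficients and $X_0^\varepsilon=X_0=\xi$. Here $\mu_t^\varepsilon,\mu_t$ are the laws of $X_t^\varepsilon,X_t$. Fix $p\in(d\vee2,\infty]$ and put
$$\gamma=\frac d{2p}<\frac12,\qquad \|\psi\|_p=\sup_z\|\psi\|_{L^p(B_1(z))},\qquad \|\mu-\nu\|_{\rm var}=\sup_A|\mu(A)-\nu(A)|.$$
Write $\tilde b=b-\bar b$. We assume, for all values of the arguments:

- **(S)** $\kappa^{-1}|z|\le|\sigma(x)z|\le\kappa|z|$, and $\|\nabla\sigma\|_{p_1}\le\kappa$ for some $p_1\in(d\vee2,\infty)$. We take the Hölder continuous version of $\sigma$.
- **(B1)** $\|b(\tau,\cdot,\mu)\|_p\le\kappa$ and $\|b(\tau,\cdot,\mu)-b(\tau,\cdot,\nu)\|_p\le\kappa\|\mu-\nu\|_{\rm var}$.
- **(B2)** $\big\|\int_a^{a+r}\tilde b(\tau,\cdot,\mu)\,d\tau\big\|_p\le\kappa\, r\,\omega(r)$, where $\omega(r)\to0$ as $r\to\infty$.

These follow from the hypotheses of [CHR], where (B2) is required pointwise in $x$. Letting $r\to\infty$ shows that $\bar b$ satisfies (B1). Both equations have unique strong solutions [Zh, HRZ].

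Some results use the additional condition

- **(B3)** $\big\|\int_a^{a+r}\big(\tilde b(\tau,\cdot,\mu)-\tilde b(\tau,\cdot,\nu)\big)d\tau\big\|_p\le\kappa\, r\,\omega(r)\|\mu-\nu\|_{\rm var}$.

This is automatic if $b$ does not depend on $\mu$. It follows from (B2), with $2\kappa$, when $b(\tau,x,\mu)=\int b_0(\tau,x,y)\mu(dy)$, because $\mu-\nu$ is $\|\mu-\nu\|_{\rm var}$ times a difference of probability measures. If $b$ has period $\tau_0$, then (B1) gives (B2) and (B3) with $2\kappa$ and $\omega(r)=1\wedge(\tau_0/r)$.

### 1.2 Previous results

The best bound I know in this setting is due to Cheng, Hao and Röckner [CHR, Theorems 1.2 and 1.3]. For $p<\infty$ and $m<2$,
$$\sup_{t\le T}\|\mu^\varepsilon_t-\mu_t\|_{\rm var}+\Big\|\sup_{t\le T}|X_t^\varepsilon-X_t|\Big\|_{L^m}\le C\inf_{h>0}\big(h^{1/2-\gamma}+\omega(h/\varepsilon)\big).\tag{1}$$
If $b$ does not depend on $\mu$, the exponent $1/2-\gamma$ in the strong bound can be replaced by any number below $1/2$. For $\omega(r)=1/r$, all these rates are slower than $\varepsilon^{1/3}$.

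Cheng, Hao and Zhang [CHZ] treat stable noise of index below $2$ and Hölder drifts that do not depend on the law. When time averages converge like $1/r$ in the supremum norm, their strong exponent approaches $1/2$ as the index tends to $2$. Their results do not cover the present setting. The rates for slow–fast McKean–Vlasov systems in [RSX, XQ] require regular coefficients. The stability estimates of Galeati and Ling [GL] allow singular drifts and all moments, but use norms that do not detect cancellation in time.

### 1.3 New results

Call $\omega:(0,\infty)\to[0,1]$ a *modulus* if it is nonincreasing, tends to $0$ at infinity, and $r\omega(r)$ is nondecreasing. Remark 4 treats other functions $\omega$. Define
$$\theta(\varepsilon)=\inf_{h>0}\big(h+\omega(h/\varepsilon)\big),\qquad \Omega(\varepsilon)=\Big(\int_0^1\omega(h/\varepsilon)^2\,dh\Big)^{1/2}.$$

**Theorem 1 (upper bounds).** Assume (S), (B1) and (B2) with a modulus $\omega$, and let $R=\theta$. For all $T>0$, $m\in[1,\infty)$, $\varepsilon>0$ and $t\in(0,T]$,
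$$\|\mu_t^\varepsilon-\mu_t\|_{\rm var}\le C\,t^{1/2-\gamma}R(\varepsilon/t),\tag{2}$$
$$\Big\|\sup_{s\le t}|X_s^\varepsilon-X_s|\Big\|_{L^m}\le C\,t^{1-\gamma}R(\varepsilon/t).\tag{3}$$
If (B3) also holds, the same is true with $R=\Omega$, and $\Omega\le\theta$. The constant depends only on $d,p,p_1,\kappa,T,m$.

**Theorem 2 (matching lower bounds).** Let $\sigma=I$ and $\xi=0$. There is $c=c(d,p)>0$ with the following property. For every modulus $\omega$, every $\varepsilon>0$, every $t\in(0,1]$ and $R\in\{\theta,\Omega\}$, each of the inequalities
$$\|\mu_t^\varepsilon-\mu_t\|_{\rm var}\ge c\,t^{1/2-\gamma}R(\varepsilon/t),\qquad \mathbb E|X_t^\varepsilon-X_t|\ge c\,t^{1-\gamma}R(\varepsilon/t)$$
holds for some drift satisfying (B1) and (B2) with $\kappa=1$. For $R=\Omega$ the drift can be chosen independent of $\mu$.

These drifts depend on $\varepsilon$ and $t$. No better rate holds for all fixed equations either.

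**Corollary 3.** Let $d\ge2$, $\sigma=I$, $R\in\{\theta,\Omega\}$, and $0<\eta(\varepsilon)=o(R(\varepsilon))$ as $\varepsilon\to0$. For each of the two errors in Theorem 2 at $t=1$, there are an initial value and a bounded drift satisfying (B1) and (B2), both independent of $\varepsilon$, such that the error is not $O(\eta(\varepsilon))$. For $R=\Omega$ the drift is independent of $\mu$.

For $\omega(r)=1\wedge r^{-\alpha}$ with $0<\alpha\le1$, and $\beta=\frac12-\gamma$, the exponents of $\varepsilon$ are as follows.

| Error | Bound (1) | Sharp, in general | Sharp, under (B3) |
|---|---|---|---|
| Strong | $\frac{\alpha\beta}{\alpha+\beta}$ | $\frac{\alpha}{1+\alpha}$ | $\alpha\wedge\frac12$ |
| Total variation, fixed $t>0$ | $\frac{\alpha\beta}{\alpha+\beta}$ | $\frac{\alpha}{1+\alpha}$ | $\alpha\wedge\frac12$ |
| Total variation, uniformly in $t\le T$ | $\frac{\alpha\beta}{\alpha+\beta}$ | $\frac{\alpha}{1+\alpha}\wedge\beta$ | $\alpha\wedge\beta$ |

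When $\alpha=\frac12$, entries of the last column that equal $\frac12$ carry a factor $\sqrt{\log(1/\varepsilon)}$. For drifts independent of $\mu$, [CHR] gives strong exponents below $\alpha/(1+2\alpha)$, while the sharp exponent is $\alpha\wedge\frac12$.

Thus the singularity of the drift does not affect the strong exponent. Nonlinear dependence on the law does lower it when $\alpha<1$.

**Remark 4.** Suppose (B2) holds with an arbitrary function $\omega_0$ tending to $0$. Cut $[a,a+r]$ into intervals of length $s$ and a remainder. This shows that (B2) holds with $2\kappa$ and the modulus $\omega(r)=1\wedge\inf_{s>0}(\omega_0(s)+s/r)$. For this modulus,
$$\theta(\varepsilon/t)\le1\wedge\big(\omega_0(h/\varepsilon)+2\sqrt{h/t}\big)\quad\text{for every }h>0.$$
So (2) implies the total variation bound in (1), and (3) is at most $C\inf_h(h^{1/2}+\omega_0(h/\varepsilon))$. Theorem 1 therefore contains both main theorems of [CHR].

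### 1.4 Method and credit

As in [CHR], we use the transformations of Zvonkin and Girsanov. The improvement has two sources.

1. The averaged law is Lipschitz in time, away from $0$, in total variation. We prove this by dilating time, in the spirit of Angenent's parameter trick [An].
2. We do not discretize the path. Oscillatory integrals are estimated by Plancherel's theorem in time and by a square function inequality.

The quantity $\theta$ is familiar from averaging for Lipschitz ODEs; see [Ar]. The stability step in Section 5.2 is a variant of an estimate in [GL]. The choice of scales in Section 6.2 is the usual frequency envelope device from harmonic analysis.

## 2. Preliminaries

Constants $C$ have the dependence stated in Theorem 1. In particular, they do not depend on $\omega$. Times lie in $[0,2T+1]$.

### 2.1 The rate functions

We have
$$\Omega\le\theta\le1,\qquad R(\lambda\varepsilon)\le\sqrt\lambda\,R(\varepsilon)\quad(\lambda\ge1).\tag{4}$$
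To prove $\Omega\le\theta$, fix $h$ and put $y=\omega(h/\varepsilon)$. Then $\omega(r/\varepsilon)\le y$ for $r\ge h$, and $\omega(r/\varepsilon)\le1\wedge(hy/r)$ for $r\le h$. Hence $\Omega(\varepsilon)^2\le y^2+2hy\le(h+y)^2$. Letting $h\to0$ in the definition gives $\theta\le1$.

The scaling inequality for $\Omega$ follows from $\Omega(\varepsilon)^2=\varepsilon\int_0^{1/\varepsilon}\omega^2$. For $\theta$, replace $h$ by $\sqrt\lambda h$ and use $\omega(r/\sqrt\lambda)\le\sqrt\lambda\,\omega(r)$.

Fix $\varepsilon$ and put
$$w(h)=\omega(h/\varepsilon),\qquad w_\ell(h)=w(h)+R(\varepsilon/\ell),\qquad\Lambda(\ell)=\ell^{1/2}R(\varepsilon/\ell).$$
Since $\int_0^\ell w^2=\ell\,\Omega(\varepsilon/\ell)^2$, (4) gives
$$\Lambda\text{ is nondecreasing},\qquad\int_0^\ell w_\ell(h)^2\,dh\le4\Lambda(\ell)^2.\tag{5}$$

### 2.2 Known facts

Let $Z$ solve $dZ=\sigma(Z)dW$, with generator $L$ and semigroup $P_t$. Call a space-time function $F$ *$p$-bounded* if $\sup_t\|F_t\|_p<\infty$. Put $p_2=p\wedge p_1$, fix $q<\infty$ with $d/p_2+2/q<1$, and write
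$$[F]=\sup_z\|F\|_{L^q_tL^{p_2}(B_1(z))}.$$
The constants in the following facts also depend on bounds for the stated norms of the data. Where a reference assumes $d\ge2$, the case $d=1$ follows by adding an independent Brownian coordinate.

**(F1)** [CHXZ, Theorem 2.3]. The semigroup has a kernel $q_t(x,y)$ satisfying $\partial_tq=L_xq$ and
$$|\nabla_x^jq_t(x,y)|\le Ct^{-j/2}G_t(x-y),\qquad j=0,1,2.$$
Here $G_t$ is the density of $N(0,c_0tI)$ for a suitable $c_0$. Also $q_t(x,y)\ge C^{-1}t^{-d/2}$ for $|x-y|\le\sqrt t$.

**(F2)** [CHR, Lemma 3.10 with its proof, and Lemma 3.12]. Let $B$ be $p$-bounded and let $dY=B_t(Y)dt+\sigma(Y)dW$. The law of $Y$ has a density with respect to the law of $Z$ with the same initial distribution. This density has $L^2$ norm at most $C$. The marginals $\nu_t$ of $Y$ satisfy
$$\nu_t(\varphi)=\nu_0(P_t\varphi)+\int_0^t\nu_s(B_s\cdot\nabla P_{t-s}\varphi)\,ds,\qquad\varphi\in C_b^\infty.\tag{6}$$

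**(F3)** [XXZZ]; see [CHR, Proposition 2.7 and Lemma 3.1]. For $p$-bounded $B,F$ and $\lambda\ge0$, the equation
$$\partial_tu+Lu+B\cdot\nabla u-\lambda u+F=0$$
with zero terminal value has a solution such that $u,\nabla u$ are bounded and continuous and $[\nabla^2u]\le C_\lambda$. Itô's formula applies to $u$ along every process of the type in (F2).

**(F4)** [XXZZ, Lemma 2.1], [CHR, Lemmas 3.5 and 3.10]. Let $\Sigma$ be bounded with $[\nabla\Sigma]<\infty$. There is $\mathcal H\ge0$, given by the local maximal function, such that
$$|\Sigma_t(x)-\Sigma_t(y)|\le(\mathcal H_t(x)+\mathcal H_t(y))|x-y|$$
for a.e. $t$ and all $x,y$ outside a null set. For $Y$ as in (F2) and every $c>0$, we have $\mathbb E\exp\big(c\int_0^T\mathcal H_t(Y_t)^2dt\big)\le C_c$.

We record some consequences. By (F1) and the Chapman–Kolmogorov equation,
$$|\partial_t^i\nabla_x^jq_t(x,y)|\le Ct^{-i-j/2}G_t(x-y),\qquad i,j\in\{0,1\}.\tag{7}$$
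Jensen's inequality gives the first bound below. The second follows from (F2) and the Cauchy–Schwarz inequality, since $p\ge2$:
$$\big\|G_t*|\psi|\big\|_\infty\le Ct^{-\gamma}\|\psi\|_p,\qquad\nu_t(|\psi|)\le Ct^{-\gamma}\|\psi\|_p.\tag{8}$$

Put $K(t,s)=(t/s)^{2\gamma}(t-s)^{-1/2-\gamma}$. As a function of $z$, the quotient $G_s(x-z)G_{t-s}(z-y)/G_t(x-y)$ is a translate of $G_{s(t-s)/t}$. So (8) gives
$$(t-s)^{-1/2}\int G_s(x-z)|\psi(z)|G_{t-s}(z-y)\,dz\le CK(t,s)\|\psi\|_p\,G_t(x-y).\tag{9}$$

Fix $a>1$ with $a(\frac12+\gamma)<1$. Then also $2a\gamma<1$, so $\sup_t\int_0^tK(t,s)^ads\le C$. Hölder's inequality and the ordinary Gronwall lemma, applied to $e^{a/(a-1)}$, give the following.

**(G)** If $e\ge0$ is bounded and measurable, $A\ge0$ is nondecreasing, and $e(t)\le A(t)+C\int_0^tK(t,s)e(s)ds$, then $e\le C'A$.

## 3. Time regularity of the averaged law

Put $B_s=\bar b(\cdot,\mu_s)$ and $\Gamma_t=G_t*\mu_0$.

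**Proposition 5.** For $t\in(0,T]$, the law $\mu_t$ has a density $\varrho_t$ that is locally Lipschitz in $t$ and satisfies
$$\varrho_t\le C\Gamma_t,\qquad|\partial_t\varrho_t|\le Ct^{-1}\Gamma_{2t}.$$
In particular,
$$\|\mu_t-\mu_s\|_{\rm var}\le C(t-s)/s,\qquad0<s<t\le T.\tag{10}$$

*Proof.* By (6), (8) and Fubini's theorem, the density exists and
$$\varrho_t(y)=\int q_t(x,y)\mu_0(dx)+\int_0^t\!\!\int\varrho_s(z)B_s(z)\cdot\nabla q_{t-s}(z,y)\,dz\,ds.\tag{11}$$

*The Gaussian bound.* By (11), $\varrho\le C_1\Gamma+\mathcal K\varrho$, where
$$(\mathcal Kn)_t=C_1\int_0^t(t-s)^{-1/2}G_{t-s}*(|B_s|n_s)\,ds.$$
By (9) and Hölder's inequality, $\mathcal K(e^{N\cdot}\Gamma)_t\le\frac12e^{Nt}\Gamma_t$ for a large constant $N$. Hence $n_t=(\varrho_t-2C_1e^{Nt}\Gamma_t)^+$ satisfies $n\le\mathcal Kn$.

By (8), the function $e(t)=t^\gamma\sup_{\|\psi\|_p\le1}\int n_t|\psi|$ is bounded and satisfies $e(t)\le C\int_0^tK(t,s)e(s)ds$. By (G), $e=0$. Thus $\varrho_t\le C\Gamma_t$ for $t\le2T$.

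*Dilation of time.* Fix $\lambda\in[1,2]$. For $t\le T$, now put
$$e(t)=\operatorname*{ess\,sup}_y\frac{|\varrho_{\lambda t}(y)-\varrho_t(y)|}{\Gamma_{2t}(y)}.$$
This function is bounded, because $G_r\le2^{d/2}G_{2t}$ for $t\le r\le2t$. Since $\bar b$ does not depend on time, $\|B_{\lambda s}-B_s\|_p\le\kappa e(s)$. By (7),
$$|q_{\lambda t}-q_t|\le C(\lambda-1)G_{2t},\qquad|\lambda\nabla q_{\lambda r}-\nabla q_r|\le C(\lambda-1)r^{-1/2}G_{2r}.$$

Write (11) at time $\lambda t$, substitute $\lambda s$ for $s$, and subtract (11) at time $t$. With $r=t-s$, the difference of the integrands is
$$\varrho_{\lambda s}B_{\lambda s}\cdot(\lambda\nabla q_{\lambda r}-\nabla q_r)+\big[(\varrho_{\lambda s}-\varrho_s)B_{\lambda s}+\varrho_s(B_{\lambda s}-B_s)\big]\cdot\nabla q_r.$$
Applying (9) with times $2s,2t$ gives
$$e(t)\le C(\lambda-1)+C\int_0^tK(t,s)e(s)\,ds.$$
By (G), $e\le C(\lambda-1)$. Use this for pairs of rational times and extend by continuity to obtain the asserted version of $\varrho$. ∎

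Define
$$f_s=\tilde b(s/\varepsilon,\cdot,\mu_s).$$
This function is $p$-bounded. The next lemma is the only place in the proof of Theorem 1 where the two choices of $R$ are treated differently.

**Lemma 6.** If $\ell\le T$ and $I\subset[\ell/2,\ell]$ is an interval of length $h$, then $\|\int_If_s\,ds\|_p\le Ch\,w_\ell(h)$.

*Proof.* For an interval $J\subset[\ell/2,\ell]$ with left endpoint $s_J$, put $A_J=\int_J\tilde b(s/\varepsilon,\cdot,\mu_{s_J})ds$. By (B2), (B1) and (10),
$$\|A_J\|_p\le\kappa|J|\,w(|J|),\qquad\Big\|\int_Jf_s\,ds-A_J\Big\|_p\le C|J|^2/\ell.\tag{12}$$

*The case $R=\theta$.* Let $y>0$. If $h\le y\ell$, then (12) gives the bound $Ch(w(h)+y)$. Otherwise, divide $I$ into intervals with lengths in $[y\ell,2y\ell]$. Then (12) gives $Ch(w(y\ell)+y)$. In both cases the bound is at most $Ch\big(w(h)+y+w(y\ell)\big)$. Finally, $\inf_y(y+w(y\ell))=\theta(\varepsilon/\ell)$.

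*The case $R=\Omega$, under (B3).* Let $A^n$ be the sum of $A_J$ over the partition of $I$ into intervals of length $h_n=2^{-n}h$. By (12), $A^n\to\int_If_s\,ds$. By (B3) and (10),
$$\|A^n-A^{n-1}\|_p\le C\,2^{n}\,h_nw(h_n)\,\frac{h_n}\ell=C\frac h\ell\,h_nw(h_n).$$
Moreover, $\sum_{n\ge1}h_nw(h_n)\le2\int_0^\ell w\le2\ell\,\Omega(\varepsilon/\ell)$. Adding $\|A^0\|_p\le\kappa hw(h)$ proves the claim. ∎

## 4. Two estimates in a weighted $L^2$ space

For $\ell\le T$ and a probability measure $\nu$, let
$$\pi(y)=\ell^{-d/2}\int e^{-|y-x|/\sqrt\ell}\,\nu(dx),\qquad H=H_{\ell,\nu}=L^2(\pi(y)dy).$$
The total mass of $\pi$ depends only on $d$. We also have
$$\pi(y+z)\le e^{|z|/\sqrt\ell}\pi(y),\qquad G_r*\nu\le C\pi\quad(\ell/2\le r\le2\ell).\tag{13}$$
In particular, translation by $z$ has norm at most $e^{|z|/(2\sqrt\ell)}$ on $H$. Hölder's inequality gives the first bound below. Minkowski's inequality and (7) give the second:
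$$\|\psi\|_H\le C\ell^{-\gamma}\|\psi\|_p,\qquad\|\partial_r^i\nabla^jP_r\|_{H\to H}\le Cr^{-i-j/2}\quad(r\le2\ell;\ i,j\in\{0,1\}).\tag{14}$$

**Lemma 7.** For $\varphi\in C_b^\infty$,
$$\int_0^\ell\Big(\|\nabla P_r\varphi\|_H^2+r^2\|\partial_r\nabla P_r\varphi\|_H^2\Big)dr\le C\|\varphi\|_H^2.$$

*Proof.* Itô's isometry for the martingale $P_{\ell-s}\varphi(Z_s)$ gives
$$\int_0^\ell P_{\ell-r}\big(|\sigma^*\nabla P_r\varphi|^2\big)dr\le P_\ell(\varphi^2).$$
By (F1) and (13), $C^{-1}\pi(y)\le\int\pi(x)q_s(x,y)dx\le C\pi(y)$ for $s\le\ell$. Integrating the last display against $\pi$ bounds the first term.

The operator $\partial_s\nabla P_s$ annihilates constants. So for $\psi\in C_b^1$ and $s\le\ell$,
$$\|\partial_s\nabla P_s\psi\|_H\le Cs^{-3/2}\int G_s(z)\|\psi(\cdot+z)-\psi\|_H\,dz\le Cs^{-1}\|\nabla\psi\|_H.$$
Taking $s=r/2$ and $\psi=P_{r/2}\varphi$ gives $r\|\partial_r\nabla P_r\varphi\|_H\le C\|\nabla P_{r/2}\varphi\|_H$. This bounds the second term by the first. ∎

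**Proposition 8.** Let $\ell\le T$. Let $\varpi\ge0$ be bounded and nonincreasing, with $h\varpi(h)$ nondecreasing. Let $\phi$ be $p$-bounded on $[0,\ell]$, and suppose
$$\Big\|\int_I\phi_s\,ds\Big\|_p\le|I|\,\varpi(|I|)$$
for every interval $I\subset[0,\ell]$. Then, for any initial law of $Z$ and any $m<\infty$,
$$\Big\|\sup_{t\le\ell}\Big|\int_0^t\phi_s(Z_s)\,ds\Big|\Big\|_{L^m}\le CQ,\qquad Q:=\ell^{1/2-\gamma}\Big(\int_0^\ell\varpi^2\Big)^{1/2}.$$

*Proof.* Extend $\phi$ by zero to all $s\in\mathbb R$. The hypothesis then holds for all intervals. Put $\zeta(r)=1\wedge(2-r/\ell)^+$ and
$$v_s=\int_0^{2\ell}\zeta(r)P_r\phi_{s+r}\,dr,\qquad s\in\mathbb R.$$
On $[0,\ell]$ we have $v_s=\int_s^\ell P_{r-s}\phi_r\,dr$. This is the solution from (F3) of $\partial_sv+Lv+\phi=0$ with $v_\ell=0$. Hence, for $t\le\ell$,
$$\int_0^t\phi_s(Z_s)ds=v_0(Z_0)-v_t(Z_t)+N_t,\qquad N_t=\int_0^t(\nabla v_s\,\sigma)(Z_s)\,dW_s.\tag{15}$$

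*Step 1: the second moment when $Z_0$ has law $\nu P_\ell$.* Let $H=H_{\ell,\nu}$. By (13), the density of $Z_s$ is at most $C\pi$ for $s\le\ell$. So
$$\mathbb E\Big|\int_0^\ell\phi_s(Z_s)ds\Big|^2\le C\|v_0\|_H^2+C\int_{\mathbb R}\|\nabla v_s\|_H^2\,ds.\tag{16}$$
With $F_r=\int_0^r\phi_s\,ds$, integration by parts gives $v_0=P_\ell F_\ell-\int_0^\ell(\partial_rP_r)F_r\,dr$. By (14),
$$\|v_0\|_H\le C\ell^{-\gamma}\Big(\ell\varpi(\ell)+\int_0^\ell\varpi\Big)\le CQ.$$

Taking Fourier transforms in $s$ gives $\widehat{\nabla v}(\tau)=M(\tau)\hat\phi(\tau)$, where
$$M(\tau)=\int_0^{2\ell}e^{i\tau r}\zeta(r)\nabla P_r\,dr.$$
Put $\rho(\tau)=\ell\wedge|\tau|^{-1}$. We claim that $\|M(\tau)\|_{H\to H}\le C\rho^{1/2}$. If $|\tau|\le1/\ell$, this is immediate from (14). Otherwise, the part $r\le\rho$ is at most $C\rho^{1/2}$. Integration by parts bounds the remaining part by
$$C|\tau|^{-1}\Big(\rho^{-1/2}+\int_\rho^{2\ell}r^{-3/2}dr\Big)\le C\rho^{1/2}.$$

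Since $|e^{i\tau h}-1|\ge|\tau h|/2$ for $h\le\rho(\tau)$,
$$\rho(\tau)\le4\int_0^\ell\Big|\frac{e^{i\tau h}-1}{\tau h}\Big|^2dh.$$
The Fourier transform of $s\mapsto\int_s^{s+h}\phi_r\,dr$ is $(e^{i\tau h}-1)(i\tau)^{-1}\hat\phi(\tau)$. Applying Plancherel's theorem twice, for $H$-valued functions, gives
$$\int_{\mathbb R}\|\nabla v_s\|_H^2ds\le C\int_0^\ell\frac1{h^2}\int_{\mathbb R}\Big\|\int_s^{s+h}\phi_r\,dr\Big\|_H^2ds\,dh\le C\ell^{1-2\gamma}\int_0^\ell\varpi^2.$$
The last step uses (14) and the fact that only $s\in[-\ell,\ell]$ contributes. Thus (16) is at most $CQ^2$.

*Step 2: the second moment when $Z_0=x$.* Split $(0,\ell]$ into the intervals $(\ell_j,2\ell_j]$, where $\ell_j=2^{-j}\ell$ and $j\ge1$. The law of $Z_{\ell_j}$ is $\delta_xP_{\ell_j}$. So Step 1 applies on each interval, with $\ell_j$ in place of $\ell$. This gives
$$\Big\|\int_0^\ell\phi_s(Z_s)ds\Big\|_{L^2}\le C\sum_{j\ge1}2^{-j(1/2-\gamma)}Q\le CQ,$$
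uniformly in $x$.

*Step 3: all moments.* Step 2 applies to every time shift of $\phi$. By the Markov property and (15),
$$\|v_s\|_\infty\le CQ,\qquad\mathbb E\big[\langle N\rangle_\ell-\langle N\rangle_s\,\big|\,\mathcal F_s\big]\le CQ^2\qquad(0\le s\le\ell).$$
As in Khasminskii's lemma, write $\langle N\rangle_\ell^n$ as an integral over ordered times and condition successively. This gives $\mathbb E\langle N\rangle_\ell^n\le n!\,(CQ^2)^n$. The Burkholder–Davis–Gundy inequality and (15) finish the proof. ∎

## 5. Proof of Theorem 1

Put $B_s^\varepsilon=b(s/\varepsilon,\cdot,\mu_s^\varepsilon)$. Then
$$B_s^\varepsilon-B_s=f_s+g_s,\qquad g_s=b(s/\varepsilon,\cdot,\mu_s^\varepsilon)-b(s/\varepsilon,\cdot,\mu_s),$$
and $\|g_s\|_p\le\kappa\|\mu_s^\varepsilon-\mu_s\|_{\rm var}$.

### 5.1 Total variation

Let $D(t)$ be the supremum of $|(\mu_t^\varepsilon-\mu_t)(\varphi)|$ over all $\varphi\in C_b^\infty$ such that
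$$\|\varphi\|_\infty\le1\quad\text{or}\quad\|\varphi\|_p\le t^\gamma.$$
By (8), $D$ is bounded. Both laws have densities, so truncation and mollification give
$$\|\mu_t^\varepsilon-\mu_t\|_{\rm var}\le D(t),\qquad|(\mu_t^\varepsilon-\mu_t)(\psi)|\le t^{-\gamma}D(t)\|\psi\|_p.$$

Fix $t$ and such a $\varphi$. By (7) and (8),
$$\|\nabla P_r\varphi\|_\infty+r\|\partial_r\nabla P_r\varphi\|_\infty\le Ct^\gamma r^{-1/2-\gamma},\qquad r\le t.\tag{17}$$
Subtracting the two Duhamel formulas (6) gives
$$(\mu_t^\varepsilon-\mu_t)(\varphi)=J+\int_0^t\Big[(\mu_s^\varepsilon-\mu_s)(B_s^\varepsilon\cdot\nabla P_{t-s}\varphi)+\mu_s(g_s\cdot\nabla P_{t-s}\varphi)\Big]ds,$$
where $J=\int_0^t\mu_s(f_s\cdot\nabla P_{t-s}\varphi)\,ds$. Therefore
$$|(\mu_t^\varepsilon-\mu_t)(\varphi)|\le|J|+C\int_0^t(t/s)^\gamma(t-s)^{-1/2-\gamma}D(s)\,ds.\tag{18}$$

For $\ell=2^{-j}t$ with $j\ge0$, let $J_\ell$ be the part of $J$ coming from $s\in[\ell/2,\ell]$. Work in $H=H_{\ell,\mu_0}$. For $0<r\le\ell/2$, put
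$$F_r=\int_{\ell-r}^\ell f_s\,ds,\qquad\Psi_r=\nabla P_{t-\ell+r}\varphi.$$
Then $J_\ell=\int_0^{\ell/2}\!\int\partial_rF_r\cdot\Psi_r\,\varrho_{\ell-r}\,dy\,dr$. Lemma 6, Proposition 5, (13) and (14) give
$$\|F_r\|_H\le C\ell^{-\gamma}r\,w_\ell(r),\qquad\varrho_s+\ell|\partial_s\varrho_s|\le C\pi\quad(\ell/2\le s\le\ell).$$

Integrate by parts in $r$. The boundary term at $r=0$ vanishes, because $\|F_r\|_H=O(r)$ and $\|\Psi_r\|_H=O(r^{-1/2})$. Using the Cauchy–Schwarz inequality and (5), we obtain
$$\begin{aligned}|J_\ell|&\le C\|F_{\ell/2}\|_H\|\Psi_{\ell/2}\|_H+C\int_0^{\ell/2}\|F_r\|_H\big(\ell^{-1}\|\Psi_r\|_H+\|\partial_r\Psi_r\|_H\big)dr\\&\le C\ell^{-\gamma}\Lambda(\ell)\Big[\ell\|\Psi_{\ell/2}\|_H^2+\int_0^{\ell/2}\big(\|\Psi_r\|_H^2+r^2\|\partial_r\Psi_r\|_H^2\big)dr\Big]^{1/2}.\end{aligned}$$

If $\ell=t$, the bracket is at most $C\|\varphi\|_H^2\le C$, by Lemma 7 and (14). If $\ell\le t/2$, then $t-\ell+r\ge t/2$, and (17) bounds the bracket by $C\ell/t$. Since $\Lambda$ is nondecreasing,
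$$|J|\le Ct^{-\gamma}\Lambda(t)\sum_{j\ge0}2^{-j(1/2-\gamma)}\le Ct^{-\gamma}\Lambda(t).$$
By (18), the function $e(t)=t^\gamma D(t)$ satisfies $e(t)\le C\Lambda(t)+C\int_0^tK(t,s)e(s)ds$. Now (G) proves (2).

### 5.2 Strong error

*A Zvonkin transform that is Lipschitz in time.* Put $\check B_s=\big(1\wedge(T+1-s)^+\big)B_{s\wedge T}$. This equals $B_s$ on $[0,T]$. By (10), for $s_0\in(0,T]$,
$$\sup_{s\ge s_0}\|\check B_{s+h}-\check B_s\|_p\le Ch/s_0.$$
Let $u$ be the $\mathbb R^d$-valued solution from (F3) of
$$\partial_su+Lu+\check B\cdot\nabla u-\lambda u+\check B=0,\qquad u_{T+1}=0,$$
extended by zero to later times. By Itô's formula,
$$u_s=\int_0^{T+1}e^{-\lambda r}P_r\big[(I+\nabla u_{s+r})\check B_{s+r}\big]dr.$$
We have $\|\nabla P_r\psi\|_\infty\le C_2r^{-1/2-\gamma}\|\psi\|_p$. Fix $\lambda$ so large that $\kappa C_2\int_0^\infty e^{-\lambda r}r^{-1/2-\gamma}dr\le\frac13$. Then $\|\nabla u\|_\infty\le\frac13(1+\|\nabla u\|_\infty)$, so $\|\nabla u\|_\infty\le\frac12$.

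Similarly, $\Delta=\sup_{s\ge s_0}\|\nabla u_{s+h}-\nabla u_s\|_\infty$ satisfies $\Delta\le\Delta/3+Ch/s_0$. So $\Phi_s(x)=x+u_s(x)$ satisfies
$$\|\nabla\Phi_{s+h}-\nabla\Phi_s\|_\infty\le Ch/s,\qquad0<s\le T.\tag{19}$$

*The forcing term.* A star will denote the running supremum of the absolute value. Put
$$V_t=\int_0^t\big(\nabla\Phi_s(f_s+g_s)\big)(X_s^\varepsilon)\,ds.$$
By (2), $\|g_s\|_p\le CR(\varepsilon/\ell)$ for $s\in[\ell/2,\ell]$. Hence Lemma 6 also holds for $f+g$. For $[s,s+h]\subset[\ell/2,\ell]$, integration by parts and (19) give
$$\Big\|\int_s^{s+h}\nabla\Phi_r(f_r+g_r)dr\Big\|_p\le C\sup_{h'\le h}\Big\|\int_s^{s+h'}(f_r+g_r)dr\Big\|_p\le Ch\,w_\ell(h).$$

The variable $V_t^*$ is a deterministic functional of the path $X^\varepsilon$. By (F2), its $L^m$ norm is at most $C$ times the $L^{2m}$ norm of the same functional of $Z$. Apply Proposition 8 on each interval $[\ell/2,\ell]$ with $\ell=2^{-j}t$. By (5), for every $m$,
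$$\|V_t^*\|_{L^m}\le C\sum_{j\ge0}(2^{-j}t)^{1/2-\gamma}\Lambda(2^{-j}t)\le Ct^{1-\gamma}R(\varepsilon/t).\tag{20}$$

*Stability.* Put $U_s=\Phi_s(X_s^\varepsilon)-\Phi_s(X_s)-V_s$ and $\Sigma=(\nabla\Phi)\sigma$. Then $|X^\varepsilon-X|\le2(|U|+|V|)$ and $U_0=0$. By Itô's formula,
$$dU_s=\lambda\big(u_s(X_s^\varepsilon)-u_s(X_s)\big)ds+\big(\Sigma_s(X_s^\varepsilon)-\Sigma_s(X_s)\big)dW_s.$$
By (S) and (F3), $[\nabla\Sigma]\le C$. Let $\mathcal H$ be given by (F4). It suffices to treat integer $m$. Itô's formula and Young's inequality give
$$d|U|^{4m}\le\big(|U|^{4m}+|V|^{4m}\big)dA+dM,\qquad A_t=C\int_0^t\big(1+\mathcal H_s(X_s^\varepsilon)^2+\mathcal H_s(X_s)^2\big)ds,$$
where $M$ is a local martingale.

Consequently, $e^{-A_t}|U_t|^{4m}$ is at most $(V_t^*)^{4m}$ plus a local martingale starting at zero. Lenglart's inequality with exponent $\frac12$ [RY, Proposition IV.4.7] gives
$$\mathbb E\big[e^{-A_t/2}(U_t^*)^{2m}\big]\le3\,\mathbb E(V_t^*)^{2m}.$$
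By (F4), $\mathbb Ee^{A_T/2}\le C$. The Cauchy–Schwarz inequality therefore gives $\|U_t^*\|_{L^m}\le C\|V_t^*\|_{L^{2m}}$. Together with (20), this proves (3). ∎

## 6. Lower bounds

Here $\sigma=I$, $\bar b=0$, and $P_t$ is the heat semigroup. We may assume $\omega\not\equiv0$, so that $\omega>0$ everywhere. Fix $\chi\in C_c^\infty(B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}(0)$.

**Claim.** There are $\delta_0\in(0,\frac15]$ and $c>0$, depending only on $d$, with the following property. Fix $\omega$, $\varepsilon$, $R$ and $\delta\in(0,\delta_0]$. Each of the inequalities
$$\|\mathcal L(Y_1)-\mathcal L(W_1)\|_{\rm var}\ge c\delta R(\varepsilon),\qquad\mathbb E|Y_1-W_1|\ge c\delta R(\varepsilon)$$
holds for the solution of some equation
$$dY_s=\delta\,\mathsf b(s/\varepsilon,Y_s,\mathcal L(Y_s))\,e_1\,ds+dW_s,\qquad Y_0=0.\tag{21}$$
The scalar function $\mathsf b$ vanishes for $|x|\ge1$ and is bounded by $4$. It satisfies (B1) and (B2) with $p=\infty$, $\kappa=16$ and average zero. For $R=\Omega$ it does not depend on the law.

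*The claim implies Theorem 2.* Apply it with $\varepsilon/t$ in place of $\varepsilon$ and with $\delta=c_1t^{1/2-\gamma}$. Let $S\mu$ be the image of $\mu$ under $x\mapsto x/\sqrt t$, and put
$$b(\tau,x,\mu)=c_1t^{-\gamma}\,\mathsf b(\tau,x/\sqrt t,S\mu)\,e_1.$$
Since $\|\mathbf 1_{B_{\sqrt t}(0)}\|_p\le Ct^\gamma$, conditions (B1) and (B2) hold with $\kappa=1$ if $c_1=c_1(d,p)\le\delta_0$ is small. The process $t^{-1/2}X^\varepsilon_{ts}$ solves (21) with parameter $\varepsilon/t$. Scaling back gives Theorem 2.

### 6.1 The claim for $R=\theta$

We use the law of the solution as a clock that resonates with the oscillation.

Put $A=\theta(\varepsilon)/2\in(0,\frac12]$. Since $\theta(\varepsilon)\le A+\omega(A/\varepsilon)$, we have $A\le\omega(A/\varepsilon)$. Let
$$dY_s=\delta A\chi(Y_s)e_1\,ds+dW_s,\qquad Y_0=0,$$
and put $y(s)=\mathbb E\cos Y_s^1$. Itô's formula gives $|y'+y/2|\le\delta A\le\frac1{10}$. On $[0,1]$ it follows that $y\ge e^{-1/2}-\frac1{10}\ge\frac12$, and hence $y'\le-\frac17$.

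Let $\Theta$ be a $7$-Lipschitz extension to $\mathbb R$ of the inverse of $y|_{[0,1]}$. Define
$$\mathsf s(\mu)=\Theta\Big(\int\cos x_1\,\mu(dx)\Big),\qquad\mathsf b(\tau,x,\mu)=A\chi(x)\cos\frac{\varepsilon\tau-\mathsf s(\mu)}A.$$
Then $|\mathsf b|\le\frac12$, and $\mathsf b$ is $14$-Lipschitz in $\mu$. Because $\omega$ is a modulus,
$$\frac1r\Big|\int_a^{a+r}\mathsf b\,d\tau\Big|\le2\,\omega(A/\varepsilon)\Big(1\wedge\frac{A}{\varepsilon r}\Big)\le2\,\omega(r).$$

By construction, $\mathsf s(\mathcal L(Y_s))=s$ on $[0,1]$. So $Y$ is the unique solution of (21) on this interval. Since $|Y_s-W_s|\le\frac1{10}$, we have $\mathbb E\chi(Y_s)\ge\mathbb P(|W_1|\le\frac14)$. Therefore
$$\mathbb E|Y_1-W_1|=\delta A\int_0^1\mathbb E\chi(Y_s)\,ds\ge c\delta A.$$
Also $\cos x_1\ge\cos1$ on the support of $\chi$, so
$$\mathbb E\sin Y_1^1-\mathbb E\sin W_1^1=\delta A\int_0^1e^{-(1-s)/2}\,\mathbb E\big[\chi(Y_s)\cos Y_s^1\big]ds\ge c\delta A.$$
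This proves both inequalities.

### 6.2 The claim for $R=\Omega$

*Step 1: a single frequency.* For $k\ge1$ put
$$\chi_k(x)=\chi(x)\cos(kx_1),\qquad\phi^k(s,x)=\cos(k^2(1-s))\,\chi_k(x),\qquad I_k=\int_0^1\phi^k(s,W_s)\,ds.$$
Define $n_k\in L^1(\mathbb R^d)$ by
$$\int\varphi\,n_k\,dx=\int_0^1\mathbb E\big[\phi^k(s,W_s)\,\partial_1P_{1-s}\varphi(W_s)\big]ds.$$
We show that there are $k_0\ge1$ and $c>0$ such that
$$\|n_k\|_{L^1}\ge c/k,\qquad\mathbb EI_k^2\ge c/k^2\qquad(k\ge k_0).\tag{22}$$

Take $\varphi=\sin(kx_1)$ and substitute $r=k^2(1-s)$. Dominated convergence and the Riemann–Lebesgue lemma give
$$k\int\varphi\,n_k\,dx=\int_0^{k^2}e^{-r/2}\cos r\;\mathbb E\big[\chi(W_{1-r/k^2})\cos^2(kW^1_{1-r/k^2})\big]dr\longrightarrow\tfrac15\,\mathbb E\chi(W_1).$$
This proves the first bound.

For the second, put $a_s=k^2(1-s)$. The Markov property gives
$$k^2\,\mathbb EI_k^2=2\int_0^1\!\!\int_0^{a_s}\cos a_s\,\cos(a_s-r)\,\mathbb E\big[(\chi_kP_{r/k^2}\chi_k)(W_s)\big]dr\,ds.$$
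Writing $\chi(x)=\int e^{iz\cdot x}\hat\chi(z)dz$, we have
$$\|P_{r/k^2}\chi_k-e^{-r/2}\chi_k\|_\infty\le\int\big|e^{-r|e_1+z/k|^2/2}-e^{-r/2}\big|\,|\hat\chi(z)|\,dz.$$
The integral of the right side over $r\in[0,k^2]$ tends to zero. This follows from dominated convergence for $|z|\le k/2$, and from the rapid decay of $\hat\chi$ for $|z|>k/2$.

Next, $\int_0^\infty e^{-r/2}\cos(a-r)dr=\frac25\cos a+\frac45\sin a$, and $\mathbb E\chi_k^2(W_s)\to\frac12\mathbb E\chi^2(W_s)$ boundedly for $s>0$. The Riemann–Lebesgue lemma in $s$ now gives
$$k^2\,\mathbb EI_k^2\longrightarrow\tfrac15\int_0^1\mathbb E\chi^2(W_s)\,ds>0.$$
This proves (22).

*Step 2: choice of scales.* For $j\ge0$ put
$$k_j=2^jk_0,\qquad h_j=k_j^{-2},\qquad y_j=w(h_j)/k_j.$$
Since $w$ is nonincreasing, $\Omega(\varepsilon)^2=\int_0^1w^2\le C\sum_jy_j^2$. Let
$$\mathcal S=\{j:\ y_i\le2^{|i-j|/2}y_j\text{ for all }i\}.$$
Given $i$, choose $j$ maximizing $2^{-|i-j|/2}y_j$. The triangle inequality shows that $j\in\mathcal S$, and clearly $y_i\le2^{-|i-j|/2}y_j$. Summing over $i$ gives $\sum_iy_i^2\le3\sum_{j\in\mathcal S}y_j^2$. Hence
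$$\sum_{j\in\mathcal S}y_j^2\ge c\,\Omega(\varepsilon)^2.\tag{23}$$

For $i<j$ in $\mathcal S$, the definition of $\mathcal S$ gives
$$w(h_i)\le2^{-(j-i)/2}w(h_j),\qquad h_jw(h_j)\le2^{-(j-i)/2}h_iw(h_i).$$
Since $0<w\le1$, the set $\mathcal S$ is finite and $\sum_{j\in\mathcal S}w(h_j)\le4$. Summing geometric series separately over $h_j\ge h$ and $h_j<h$ gives
$$\sum_{j\in\mathcal S}w(h_j)\big(1\wedge(h_j/h)\big)\le8w(h),\qquad h>0.$$

For signs $\iota_j=\pm1$, put
$$\phi=\sum_{j\in\mathcal S}\iota_jw(h_j)\phi^{k_j},\qquad\mathsf b(\tau,x)=\phi(\varepsilon\tau,x).$$
Then $|\phi|\le4$ and $|\int_s^{s+h}\phi(r,x)dr|\le16hw(h)$. So $\mathsf b$ satisfies the conditions of the claim for every choice of signs.

*Step 3: the strong error.* For a path $x$, let $\mathcal I(x)=\int_0^1\phi(s,x_s)ds$. Then $Y_1-W_1=\delta\,\mathcal I(Y)e_1$.

Average over the signs and use (22) and (23). For some choice of signs, $\mathbb E\mathcal I(W)^2\ge c\,\Omega(\varepsilon)^2$. Proposition 8 gives $\mathbb E\mathcal I(W)^4\le C\Omega(\varepsilon)^4$. By Hölder's inequality, $\mathbb E|\mathcal I(W)|^{1/2}\ge c\,\Omega(\varepsilon)^{1/2}$.

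Let $\mathcal E$ be the Girsanov density of the law of $Y$ with respect to Wiener measure. The drift is bounded by $1$, so $\mathbb E\,\mathcal E(W)^{-1}\le C$. By the Cauchy–Schwarz inequality,
$$c\,\Omega(\varepsilon)\le\big(\mathbb E|\mathcal I(W)|^{1/2}\big)^2\le\mathbb E|\mathcal I(Y)|\;\mathbb E\,\mathcal E(W)^{-1}.$$
This proves the strong lower bound.

*Step 4: total variation.* Put $n=\sum_{j\in\mathcal S}\iota_jw(h_j)n_{k_j}$. By the inequalities of Khintchine and Minkowski, the average of $\|n\|_{L^1}$ over the signs is at least
$$c\int\Big(\sum_{j\in\mathcal S}w(h_j)^2n_{k_j}^2\Big)^{1/2}dx\ge c\Big(\sum_{j\in\mathcal S}w(h_j)^2\|n_{k_j}\|_{L^1}^2\Big)^{1/2}\ge c\,\Omega(\varepsilon).$$
Fix signs for which $\|n\|_{L^1}\ge c\,\Omega(\varepsilon)$. By (6),
$$\mathbb E\varphi(Y_1)-\mathbb E\varphi(W_1)=\delta\int\varphi\,n\,dx+\delta\int_0^1\big(\mathcal L(Y_s)-\mathcal L(W_s)\big)\big(\phi(s,\cdot)\,\partial_1P_{1-s}\varphi\big)ds.$$

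Apply Theorem 1 with $p=\infty$ and the modulus $\delta\omega$. Together with (4), it gives $\|\mathcal L(Y_s)-\mathcal L(W_s)\|_{\rm var}\le C\delta\,\Omega(\varepsilon)$ for $s\le1$. So the last term is at most $C\delta^2\Omega(\varepsilon)\|\varphi\|_\infty$ in absolute value. Taking the supremum over $\|\varphi\|_\infty\le1$ gives
$$2\|\mathcal L(Y_1)-\mathcal L(W_1)\|_{\rm var}\ge(c\delta-C\delta^2)\,\Omega(\varepsilon).$$
Choosing $\delta_0$ small completes the proof of the claim and of Theorem 2. ∎

### 6.3 Proof of Corollary 3

Choose $\varepsilon_n\to0$ with $\eta(\varepsilon_n)\le4^{-n}R(\varepsilon_n)$, for $n\ge1$. Let $\mathsf b_n$ be the function constructed above for $\varepsilon_n$ and $\delta_0$.

For $R=\theta$, replace the clock by
$$\mathsf s(\mu)=-2\log\Big(e^{-1/2}\vee\int\cos x_2\,\mu(dx)\Big).$$
It is $7$-Lipschitz in total variation. It returns the time $s\le1$ whenever the drift and the initial value are parallel to $e_1$.

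Choose $L_n\ge3$ such that the event $E_n=\{\sup_{s\le1}|W_s|>L_n-2\}$ has probability at most $4^{-n}R(\varepsilon_n)$. Choose $z_n\in\mathbb Re_1$ with $|z_n-z_j|\ge2L_n$ for all $j\ne n$. Put
$$b(\tau,x,\mu)=\delta_0\sum_n\mathsf b_n(\tau,x-z_n,\mu)\,e_1,\qquad\mathbb P(\xi=z_n)=2^{-n},$$
with $\xi$ independent of $W$. The supports are disjoint, so $|b|\le1$, and (B1) and (B2) hold.

Take $\varepsilon=\varepsilon_n$. Outside $E_n$, neither process moves farther than $L_n-1$ before time $1$. On $\{\xi=z_n\}\setminus E_n$, the pair $(X^\varepsilon,X)$ is therefore the translate by $z_n$ of the $n$-th example $(Y,W)$. On $\{\xi\ne z_n\}\setminus E_n$, neither process enters $B_{L_n}(z_n)$.

For total variation, test with subsets of this ball. For the strong error, use $|Y_1-W_1|\le1$. In either case the chosen error is at least $(c2^{-n}-C4^{-n})R(\varepsilon_n)$. Its ratio to $\eta(\varepsilon_n)$ tends to infinity. ∎
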